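\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Computing isomorphisms of simple modular Lie algebras}
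\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ and $L'$ be simple Lie algebras over a finite field of characteristic greater than $3$, given by multiplication tables. We show that a Las Vegas algorithm decides in polynomial time whether they are isomorphic, and finds an isomorphism if they are. Algorithms for Chevalley bases cover the split classical algebras. Here we treat all the others, including the non-graded algebras of Cartan type and the Melikian algebras. The main new step recovers the standard maximal subalgebra from the derivations that extend to automorphisms over a truncated polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
After a Lie algebra has been broken into simple pieces, one wants to name each piece and to map it explicitly onto a standard copy. For the Lie algebra of a split algebraic group this amounts to finding a Chevalley basis. Cohen and Murray \cite{CM}, Ryba \cite{Ryba}, and Magaard and Wilson \cite{MW} solved that problem in characteristic greater than $3$. Cohen and Roozemond \cite{CR} solved it in characteristics $2$ and $3$ when a split Cartan subalgebra is given, and Roozemond \cite{Roo} gave a heuristic for finding one.

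At the end of \cite{CR}, this work is presented as a step towards a recognition procedure for modular simple Lie algebras. Most of these algebras do not come from algebraic groups. They have no Chevalley bases, and some occur in families with continuous parameters. The general isomorphism tests known to us search through images of generators and take exponential time; see, for instance, \cite{Eick}. We give a polynomial-time procedure in every characteristic in which the simple Lie algebras have been classified.

\begin{theorem}\label{th:main}
Let $\F$ be a finite field of size $q$ and characteristic $p>3$. Let $L$ and $L'$ be simple Lie algebras of dimension $N$ over $\F$, given by multiplication tables. There is a Las Vegas algorithm that decides whether $L\cong L'$ and, if so, returns an isomorphism. It needs an expected number of $(N\log q)^{O(1)}$ elementary operations.
\end{theorem}

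The exponent is an absolute constant, which we make no attempt to optimize. No subalgebra, grading or type is supplied with the input, and no oracle for discrete logarithms or integer factorization is used. The algorithm also solves the recognition problem: it maps a central simple $L$ explicitly onto one of the models of Section \ref{sec:models}. In Section \ref{sec:concl} we show that the same problem for semisimple Lie algebras is at least as hard as graph isomorphism.

Throughout, to \emph{compute} means to do so in Las Vegas polynomial time. We freely use the known algorithms for factoring polynomials \cite{Ber} and for radicals of matrix algebras and composition factors of modules \cite{Ron}. We write $\Fb$ for an algebraic closure of $\F$, and $\Lb=L\otimes\Fb$.

\subsection{Divided powers and differential forms}\label{sec:dp}
Let $\widehat\cO$ be the algebra of divided power series in $x_1,\dots,x_m$ over $\F$ or $\Fb$. For a tuple $n=(n_1,\dots,n_m)$ of positive integers, the \emph{heights}, put $\tau_i=p^{n_i}-1$, $|n|=\sum n_i$ and $|\tau|=\sum\tau_i$. The monomials $x^{(a)}$ with all $a_i\le\tau_i$ span a subalgebra $\cO=\cO(m;n)$ of dimension $p^{|n|}$. Those of degree at least $r$ span the ideal $\cO_{(r)}$. We write $\fm=\cO_{(1)}$, and $\fm^r$ for its ordinary powers. Note that $f^p=0$ for $f\in\fm$.

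The \emph{Witt algebra} is $W=W(m;n)=\bigoplus\cO\partial_i$, filtered by $W_{(r)}=\cO_{(r+1)}W$. Let $(\Omega,d)$ be the complex of differential forms with coefficients in $\cO$, and let $\exp f=\sum f^{(a)}\in\widehat\cO$. Let $E=\langle x_1,\dots,x_m\rangle$, which we identify with $\fm/\cO_{(2)}$ and with $\Omega^1/\fm\Omega^1$. It carries the flag $E_i=\langle x_l\mid n_l>i\rangle$. The following facts hold over every perfect field; see \cite[Section 1]{Sk}.

\begin{enumerate}[(D1)]
\item The space $C_i=\{f\in\fm\mid f^{(p^i)}\in\cO\}$ equals $\fm^2\oplus\langle x_l^{(p^s)}\mid s+i<n_l\rangle$. It is the kernel of the $p^i$-semilinear map $C_{i-1}\to H^1(\Omega)$ given by $f\mapsto[f^{(p^i-1)}df]$. If $f\in\fm^r$ with $r\ge2$, then $f^{(a)}\in\fm^{ra}$. The automorphisms of $\cO$ that normalize $W$ are called \emph{admissible}. They are the substitutions $x_l\mapsto y_l\in C_{n_l-1}$ with invertible Jacobian.

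\item The cohomology of $\Omega$ is the exterior algebra on $\cH=H^1(\Omega)$, which has basis $z_l=[x_l^{(\tau_l)}dx_l]$. Put $\cH_i=\langle z_l\mid n_l>i\rangle$. Then $x_l\mapsto z_l$ defines $p^i$-semilinear bijections $E_{i-1}/E_i\to\cH_{i-1}/\cH_i$. An admissible automorphism induces maps $g$ on $E$ and $h$ on $\cH$ that preserve the flags and correspond under these bijections. Every such pair $(g,h)$ is induced, namely by
\[
x_l\mapsto\sum_{n_s\ge n_l}g_{ls}x_s+\sum_{n_s>n_l}h_{ls}^{1/p^{n_l}}x_s^{(p^{n_s-n_l})}.
\]

\item A unit $u\in\widehat\cO$ with $u^{-1}du\in\Omega^1$ is uniquely of the form $\exp(e)v$ with $e\in E$ and $v\in\cO^\times$. Explicitly, if $u^{-1}du\equiv\sum\lambda_{ls}\,dx_l^{(p^s)}$ modulo $d\fm^2$, then $e=\sum\lambda_{ls}^{1/p^s}x_l$. Suppose $e\in E_{i-1}\setminus E_i$. Then the complex $\exp(e)\Omega$ is acyclic. An admissible automorphism transforms the \emph{leading term} $\bar e=e+E_i$ by $g$. If $e'$ has the same leading term, then an admissible automorphism with $g=1$ and $e\mapsto e+(e'-e)^{(p)}$ carries $\exp(e)\Omega$ to $\exp(e')\Omega$.
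\end{enumerate}

\subsection{Simple Lie algebras and their models}\label{sec:models}
We write $X^{(\infty)}$ for the last term of the derived series of $X$. The following Lie algebras are the non-classical \emph{models}.

\begin{itemize}
\item[(W)] The algebras $W(m;n)$.

\item[(S, H)] The algebras $\{D\in W\mid D\omega=0\}^{(\infty)}$, where $\omega\in\exp(e)\Omega^j$ is closed and nondegenerate. For type S we have $j=m\ge3$, and for type H we have $j=2$. Nondegenerate means that $D\mapsto i_D\omega$ maps $W$ bijectively onto $\exp(e)\Omega^{j-1}$.

\item[(K)] The algebras $\{D\in W\mid D\omega_K\in\cO\omega_K\}^{(\infty)}$, where $m=2r+1\ge3$ and $\omega_K=dx_m+\sum_{i\le r}(x_{i+r}dx_i-x_idx_{i+r})$. Their dimension is $p^{|n|}$ or $p^{|n|}-1$. We write $D_f$ for the contact field with $\omega_K(D_f)=f$.

\item[(M)] For $p=5$ and $m=2$, the Melikian algebras $W\oplus\cO\oplus\widetilde W$. Here $\widetilde W$ is a copy of $W$. For $D,D'\in W$ and $f,g\in\cO$ the products are
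\begin{gather*}
[D,f]=D(f)-2f\dv D,\qquad [D,\widetilde{D'}]=\widetilde{[D,D']}+2(\dv D)\widetilde{D'},\\
[f,\widetilde D]=fD,\qquad [\widetilde D,\widetilde{D'}]=\det(D,D'),\qquad [f,g]=2(f\widetilde X_g-g\widetilde X_f),
\end{gather*}
where $X_f=\partial_1(f)\partial_2-\partial_2(f)\partial_1$. They are graded by $\deg x_i=3$, $\deg\partial_i=-3$, $\deg 1=-2$ and $\deg\widetilde\partial_i=-1$.
\end{itemize}

We rely on the classification due to Block, Wilson, Strade and Premet, together with the description of the Cartan type algebras by forms due to Kac, Wilson and Skryabin.

\begin{theorem}[{\cite{PS6}, \cite[Section 3 and Theorem 7]{PS}, \cite[Chapter 6]{Str}}]\label{th:class}
A finite-dimensional simple Lie algebra over $\Fb$, where $p>3$, is either classical or isomorphic to a model of type {\rm W}, {\rm S}, {\rm H}, {\rm K} or {\rm M}.
\end{theorem}

As usual, the classical algebras include the exceptional types and $\mathfrak{psl}_{rp}$. A non-classical model $L$ has the following properties \cite[Sections 4.2, 4.3 and Chapter 6]{Str}.

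\begin{enumerate}[(F1)]
\item It has a maximal subalgebra $L_{(0)}$, the \emph{standard subalgebra}, for which $L/L_{(0)}$ has a unique irreducible submodule $L_{(-1)}/L_{(0)}$. The \emph{standard filtration} $L=L_{(-d)}\supset\dots\supset L_{(h)}\supset0$ is given by
\begin{align*}
L_{(i+1)}&=\{x\in L_{(i)}\mid[x,L_{(-1)}]\subseteq L_{(i)}\}&&(i\ge0),\\
L_{(-i-1)}&=L_{(-i)}+[L_{(-i)},L_{(-1)}]&&(i\ge1).
\end{align*}
In types W, S, H we have $d=1$ and $L_{(i)}=L\cap W_{(i)}$. In type K we have $d=2$, and the filtration comes from the grading in which $x_m$ has weight $2$. In type M we have $d=3$, and it comes from the grading above. Except in type M, we have $L_{(0)}=L\cap W_{(0)}$ and $L+W_{(0)}=W$.

\item Every isomorphism between models preserves the standard filtrations.

\item In types W, K, M we have $\gr L\cong L$. In types S and H we have $X^{(\infty)}\subseteq\gr L\subseteq X$, where $X$ is the annihilator in $W$ of the constant term of $\omega$. In types W, S, H, the algebra $\gr_0L$ is $\mathfrak{gl}_m$, $\mathfrak{sl}_m$, $\mathfrak{sp}_m$, respectively, and $p^{|n|}\le\dim L+2$.
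\end{enumerate}

The Frobenius twist of a model is again a model. Hence (F2) shows that, if $\Lb$ is non-classical, its standard filtration is defined over $\F$. It can be computed from $L_{(0)}$. The type of $L$ is then determined by $d$, $\dim L/L_{(0)}$ and $\dim\gr_0L$.

\subsection{Some difficulties}
Three obstacles separate Theorem \ref{th:class} from an algorithm.

First, the classification uses $L_{(0)}$, which is not part of the input. A construction that commutes with extension to arbitrary commutative rings yields subspaces invariant under $\Der L$. Such subspaces are ideals, so we cannot obtain $L_{(0)}$ in this way. It is known that $L_{(0)}$ can be described by the elements $x$ with $(\ad x)^2=0$; see \cite[Section 2.3]{PS}. However, this is a quadratic system in $N$ unknowns. We overcome this obstacle in Section \ref{sec:sub}.

Second, isomorphisms must be found over $\F$, not over $\Fb$. Forms of Cartan type algebras were studied by Serconek and Wilson \cite{SW} and by Skryabin \cite{SkII}. We need constructive versions, which are given in Section \ref{sec:find}.

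Third, a Hamiltonian algebra determines $\omega$ only up to a scalar, and we cannot try all $q-1$ scalars. In Section \ref{sec:flags} we reduce their number to a polynomial in $N$.

\subsection{Computing with unipotent groups}
We need a special case of the methods of Luks \cite{Luks}.

\begin{lemma}\label{lem:unip}
Let $\mathcal N$ be a nilpotent $\F_p$-algebra of matrices. Let $U=1+\mathcal N$ act linearly, and computably, on an $\F_p$-space $T$. Given $v,v'\in T$, we can compute generators for the stabilizer of $v$. We can also find an element of $U$ that maps $v'$ to $v$, or show that there is none.
\end{lemma}

\begin{proof}
A basis adapted to the powers of $\mathcal N$ gives a polycyclic generating sequence of $U$ with factors of order $p$. Compute a complete $U$-invariant flag $T=T_0\supset T_1\supset\cdots$. Suppose we have such a sequence $g_1,g_2,\dots$ for the stabilizer $U_i$ of $v+T_i$, and that $v'\in v+T_i$.

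The map $\chi(g)=gv-v$ is a homomorphism from $U_i$ to $T_i/T_{i+1}\cong\F_p$, with kernel $U_{i+1}$. If $\chi=0$, then either $v'\in v+T_{i+1}$ or the required element does not exist. Otherwise let $l$ be the last index with $\chi(g_l)\ne0$. A power of $g_l$ moves $v'$ into $v+T_{i+1}$. The elements $g_sg_l^{-\chi(g_s)/\chi(g_l)}$ with $s\neq l$ form a polycyclic generating sequence for $U_{i+1}$.
\end{proof}

\subsection{Algorithm 1}
Figure \ref{fig:alg} outlines the algorithm for central simple input. The general case is reduced to this one in Section \ref{sec:concl}.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
{\sc Isomorphism}\\
{\bf in:} \> Central simple Lie algebras $L_1$, $L_2$ over $\F$, where $p>3$.\\
{\bf out:} \> An isomorphism $L_1\to L_2$, or the answer that there is none.\\
{\bf begin}\\
{\footnotesize 1} \> {\bf for} $i=1,2$ {\bf do}\\
{\footnotesize 2} \>\> {\bf let} $J=$ {\sc IntegrableDerivations}$(L_i)$,\\
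{\footnotesize 3} \>\> {\bf if} $\ad L_i\subseteq J$ {\bf then let} $\varphi_i=$ {\sc ClassicalModel}$(L_i)$\\
{\footnotesize 4} \>\> {\bf else let} $\varphi_i=$ {\sc FindModel}$(L_i,\,${\sc FindSubalgebra}$(L_i,J))$,\\
{\footnotesize 5} \> {\bf let} $\psi=$ {\sc IdentifyModels}$(\varphi_1(L_1),\varphi_2(L_2))$,\\
{\footnotesize 6} \> {\bf return} $\varphi_2^{-1}\psi\varphi_1$ if $\psi$ exists.\\
{\bf end}
\end{tabbing}
\caption{Algorithm 1: finding an isomorphism}\label{fig:alg}
\end{figure}

Section \ref{sec:flags} contains the necessary linear algebra. Section \ref{sec:find} describes {\sc FindModel}. It comes before {\sc FindSubalgebra}, in Section \ref{sec:sub}, because the correctness of the latter depends on the existence of models over $\F$. Sections \ref{sec:ident} and \ref{sec:classical} describe {\sc IdentifyModels} and {\sc ClassicalModel}.

\section{Flags and alternating forms}\label{sec:flags}

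\subsection{One form}
Let $U$ be an $\F$-space with a flag $0=U_0\subseteq\dots\subseteq U_r=U$ and an alternating form $B$, possibly degenerate. Put $U^j=U_{j-1}^\perp$ for $1\le j\le r+1$, and $U^{r+2}=0$. These subspaces induce a flag on each $\gr_iU=U_i/U_{i-1}$. Its factors are
\[
U_{ij}=(U_i\cap U^j)/(U_{i-1}\cap U^j+U_i\cap U^{j+1}).
\]
For $j\le r$, the form $B$ induces a pairing $U_{ij}\times U_{ji}\to\F$.

\begin{lemma}\label{lem:flag}
\begin{enumerate}[(i)]
\item We can compute a basis of $U$, adapted to the flag, that consists of mutually orthogonal hyperbolic pairs and vectors of the radical. In particular, the induced pairings are perfect.
\item Let $U'$ be a second such space. Let $\gamma:\gr U\to\gr U'$ be a graded isomorphism that respects the induced flags and pairings. Then we can compute a flag-preserving isometry $U\to U'$ that induces $\gamma$.
\end{enumerate}
\end{lemma}

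\begin{proof}
(i). Let $i$ be minimal such that $U_i$ contains a vector $v$ outside the radical. Let $j$ be minimal with $B(v,U_j)\ne0$, and choose $w\in U_j$ with $B(v,w)=1$. The orthogonal projection onto $\langle v,w\rangle$ is $x\mapsto B(x,w)v+B(v,x)w$. By minimality it preserves every $U_l$. Continue with $\langle v,w\rangle^\perp$.

(ii). The basis in (i) identifies $U$ with $\bigoplus U_{ij}$. Here $U_{ij}$ is paired with $U_{ji}$ only, and $U_{i,r+1}$ lies in the radical. The maps $U_{ij}\to U'_{ij}$ induced by $\gamma$ therefore add up to a flag-preserving isometry. So we may assume that $U'=U$ and that $\gamma$ induces the identity on each $U_{ij}$.

Then $X=(\gamma-1)(\gamma+1)^{-1}$ maps $U_{ij}$ into $\bigoplus_{j'>j}U_{ij'}$. In particular, it kills the radical. Hence there is a unique map $X^\dagger:U\to\bigoplus_{j\le r}U_{ij}$ with $B(X^\dagger x,y)=B(x,Xy)$. It kills the radical and maps $U_{j'i}$ into $\bigoplus_{j<j'}U_{ji}$, so it induces zero on $\gr U$. The map $Y=X-X^\dagger$ is nilpotent, induces $X$ on $\gr U$, and satisfies $B(Yx,y)+B(x,Yy)=0$. Thus $(1+Y)(1-Y)^{-1}$ is an isometry inducing $\gamma$.
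\end{proof}

\subsection{Two linked forms}
A \emph{linked pair} consists of two flagged spaces $V$ and $V^\sharp$, a $p^i$-semilinear bijection $\gr_iV\to\gr_iV^\sharp$ for each $i\geq1$, a nondegenerate alternating form $a$ on $V$, and an alternating form $b$ on $V^\sharp$. Its \emph{weight} is $\nu=\sum i\dim\gr_iV$.

A \emph{similitude} onto a second linked pair is a pair $(g,h)$ of flag-preserving isomorphisms $V\to V'$ and $V^\sharp\to V'^\sharp$ with two properties. They correspond on the graded spaces. And there is one \emph{multiplier} $c\in\F^\times$ such that $a'(gx,gy)=c\,a(x,y)$ and $b'(hx,hy)=c\,b(x,y)$.

Skryabin \cite{Sk} introduced these objects and classified them. The idea of refining the flags, used below, is his.

\begin{proposition}\label{prop:linked}
Given two linked pairs of weight $\nu$, we can find a similitude between them, or show that there is none, in Las Vegas time polynomial in $p^\nu$ and $\log q$.
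\end{proposition}

\begin{proof}
\emph{Step 1: refinement.} Refine the flag of $V$ by the flags that $a$ induces on its factors. Transport this refinement to $V^\sharp$ by the semilinear bijections. Then do the same with $b$, in the other direction. Alternate until neither form gives a proper refinement; there are fewer than $\dim V$ proper ones. Similitudes respect every stage. So we may assume that the dimensions of the spaces $U_{ij}$ agree for the two linked pairs at every stage.

Let $Z_s$ and $Z_s^\sharp$, for $s\in I$, be the nonzero factors of the final flags. They are related by a $p^{n(s)}$-semilinear bijection, and $\sum n(s)\le\nu$. Since the flags are stable, there is a permutation $\alpha$ of $I$ with $\alpha^2=1$ such that $a$ pairs $Z_s$ perfectly with $Z_{\alpha s}$. There is a similar permutation $\beta$ of a subset of $I$ such that $b$ pairs $Z_s^\sharp$ perfectly with $Z^\sharp_{\beta s}$. The remaining $Z_s^\sharp$ come from the radical of $b$.

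A \emph{reduced similitude} is a family of isomorphisms $\gamma_s:Z_s\to Z'_s$ that multiplies all these pairings by the same $c$. Every similitude induces one.

\smallskip\noindent
\emph{Step 2: every reduced similitude yields a similitude with the same multiplier.} After scaling $a$ and $b$ we may take $c=1$. By Lemma \ref{lem:flag}(ii), the $\gamma_s$ are induced by isometries $g$ and $h$ that preserve the final flags.

Suppose that isometries $g$ and $h$ preserve the flags of stage $t+1$ and correspond on their factors. Suppose also that this stage was obtained from stage $t$ by means of $a$. Transporting $\gr h$ gives an isomorphism $\gamma$ between the graded spaces of $V$ and $V'$ at stage $t$. It respects the flags induced by $a$ and $a'$. On their factors it agrees with $g$, so it respects the pairings. By Lemma \ref{lem:flag}(ii) we may replace $g$ by an isometry that induces $\gamma$. Then $g$ and $h$ correspond at stage $t$. A refinement by $b$ is undone in the same way, and we descend to stage $0$.

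\smallskip\noindent
\emph{Step 3: a fixed multiplier.} Again take $c=1$. Regard $Z=\bigoplus Z_s$ as an $\F_p$-space, with dual $Z^*$. The pairings give two $\F$-valued alternating biadditive forms on $Z$, which we still call $a$ and $b$. On $Z\oplus Z^*$ consider the following alternating $\F_p$-bilinear forms:
\begin{itemize}
\item for each $s$, the form $\theta_s$ that pairs $Z_s$ with $Z_s^*$ and vanishes on the other summands;
\item for each $\lambda$ in an $\F_p$-basis of $\F$, the forms $\Tr(\lambda a)$ and $\Tr(\lambda b)$, extended by zero on $Z^*$.
\end{itemize}
A reduced similitude with $c=1$ gives an isometry of this tuple of forms. Conversely, an isometry respects $Z^*$, which is the common radical of the forms $\Tr(\lambda a)$. It also respects $Z_s\oplus Z_s^*$, which is the common radical of the $\theta_t$ with $t\ne s$. So it induces additive bijections $Z_s\to Z_s'$ that preserve $a$ and $b$. They are $\F$-linear because $a$ is $\F$-bilinear and nondegenerate.

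Ivanyos and Qiao \cite{IQ} showed that, over a finite field of odd order, one can decide whether two tuples of alternating forms are isometric, and find an isometry, in Las Vegas polynomial time. This settles the problem for a fixed $c$.

\smallskip\noindent
\emph{Step 4: few multipliers suffice.} Let $\epsilon_s$, for $s\in I$, be unit row vectors. Form an integer matrix $M$ with a row $\epsilon_s+\epsilon_{\alpha s}$ for each orbit of $\alpha$, and a row $p^{n(s)}\epsilon_s+p^{n(\beta s)}\epsilon_{\beta s}$ for each orbit of $\beta$. Column $s$ has sum at most $2+2p^{n(s)}\le p^{2n(s)}$. Hence all minors of $M$ have absolute value at most $p^{2\nu}$. Let $\one$ be the all-ones column.

Suppose first that $\one$ lies in the rational column space of $M$. By Cramer's rule, $Mv=\Delta\one$ for an integer vector $v$ and a nonzero minor $\Delta$. For $z\in\F^\times$, the scalars $\gamma_s=z^{v_s}$ form a reduced similitude of the first pair to itself, with multiplier $z^\Delta$. So it suffices to try one $c$ from each coset of $(\F^\times)^\Delta$ in $\F^\times$. The quotient is cyclic of order $\gcd(\Delta,q-1)\le p^{2\nu}$. We can factor this number, so we can find and certify a generator by random sampling.

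Suppose now that $\one$ is not in the column space. The matrix $M$ splits into blocks, one for each connected component of the graph that $\alpha$ and $\beta$ define on $I$. For some block there is an integer row vector $\lambda$, supported on that block, with $\lambda M=0$ and $\Delta=\lambda\one\ne0$. We may take it to have at most $\nu+1$ nonzero entries, each a minor up to sign.

All $Z_s$ in this block have the same dimension $\rho$. Fix bases, and let $(\gamma_s)$ be a reduced similitude with multiplier $c$. Taking determinants gives
\[
\prod_s(\det\gamma_s)^{M_{ks}}=c^\rho A_k
\]
for each row $k$ of the block, where $A_k$ is a known quotient of Gram determinants. Therefore $c^{\rho\Delta}=\prod_kA_k^{-\lambda_k}$. This equation has degree at most $\nu(\nu+1)p^{2\nu}$. We compute its roots in $\F$ and try each of them.
\end{proof}

\section{Finding models}\label{sec:find}
In this section $\Lb$ is simple and non-classical, and $L_{(0)}$ is given.

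\subsection{Coordinates for types W, S and H}
We use the realization of a transitive Lie algebra on a coinduced algebra; compare \cite{Bla,Kac}. Let $\cL$ be the restricted subalgebra of $\End(L)$ generated by $\ad L$. Let $\cL_0$ be the stabilizer of $L_{(0)}$ in $\cL$. With $u(\cdot)$ denoting restricted enveloping algebras, put
\[
\cO_L=\Hom_{u(\cL_0)}(u(\cL),\F).
\]
This is a commutative algebra on which $L$ acts by derivations. Its construction commutes with field extensions.

\begin{lemma}\label{lem:coind}
If $L\subseteq W(m;n)$ is a model of type {\rm W}, {\rm S} or {\rm H}, then $\cO(m;n)\cong\cO_L$ as algebras with an action of $L$.
\end{lemma}

\begin{proof}
Let $\cL'$ be the restricted subalgebra of $\Der\cO$ generated by $L$. It lies in the restricted algebra $W\oplus\langle\partial_i^{p^s}\mid 1\le s<n_i\rangle$, in which $W_{(0)}$ has codimension $|n|$.

Let $D\in\cL'\setminus W_{(0)}$. Its component of lowest degree is $\sum c_l\partial_l^{p^s}$, where $s\geq0$, and $c_i\ne0$ for some $i$ with $n_i>s$. By (F3), $\gr L$ contains $x_i^{(p^s)}v$ for a nonzero constant vector field $v$. In type S take $v=\partial_l$ with $l\ne i$. In type H take the Hamiltonian field of $x_i^{(p^s+1)}$. A lift $x\in L_{(0)}$ of this element satisfies $[D,x]\notin L_{(0)}$. So the normalizer of $L_{(0)}$ in $\cL'$ is $\cL'\cap W_{(0)}$.

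A nonzero element of $W_{(0)}$ cannot centralize $L$, because $L+W_{(0)}=W$. Hence $\cL'\cong\cL$, and $\cL_0$ corresponds to $\cL'\cap W_{(0)}$.

Now $f\mapsto(w\mapsto(wf)(0))$ is an $L$-equivariant algebra homomorphism $\cO\to\cO_L$. It is injective, since the lowest degree of a nonzero $f$ can be reduced to $0$ by applying elements of $L$. It is bijective, since $\dim\cO_L=p^{\dim\cL/\cL_0}\le p^{|n|}$.
\end{proof}

We return to a general $L$ with $\Lb$ of type W, S or H. Then $\dim\cO_L\le N+2$. The module $\cO_L$ is dual to $u(\cL)\otimes_{u(\cL_0)}\F$. We compute the action on the latter by Poincar\'e--Birkhoff--Witt straightening, tabulating the results by increasing degree of the monomials. The dual basis multiplies by binomial coefficients.

Next we compute $W_L=\cO_LL\subseteq\Der\cO_L$, the module $\Omega^1=\Hom_{\cO_L}(W_L,\cO_L)$, and $d:\cO_L\to\Omega^1$. By Lemma \ref{lem:coind} and Nakayama's lemma, these become the usual objects over $\Fb$. A divided power $f^{(a)}\in\fm$, when it exists, is the unique solution in $\fm$ of the linear equation $df^{(a)}=f^{(a-1)}df$. So (D1) lets us compute the spaces $C_i$ over $\F$, and with them the heights, which we list in nondecreasing order.

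Choose $y_l\in C_{n_l-1}$ whose differentials at $0$ form a basis. By (D1), applied over $\Fb$, the monomials in the divided powers of the $y_l$ identify $(\cO_L,W_L)$ with $(\cO(m;n),W(m;n))$. This identification is defined over $\F$. In type W we are done.

\subsection{The form for types S and H}\label{sec:form}
We now have $L\subseteq W(m;n)$ over $\F$. Over $\Fb$ it is defined by an unknown form $\omega=u\omega_1$, with $\omega_1\in\Omega^j$ and $\eta=u^{-1}du\in\Omega^1$. For $D\in L$ we have
\begin{equation}\label{eq:eta}
D\omega_1=-\eta(D)\omega_1 .
\end{equation}
By (F3), the vectors of $\bigwedge^jE$ fixed by $L_{(0)}$ form a line $\ell$. It is spanned by the constant term of $\omega$.

We claim that $\cO\omega_1$ is the largest $L$-submodule of $\Omega^j$ contained in $\ell+\fm\Omega^j$. It is a submodule by \eqref{eq:eta}. The quotient $Q=\Omega^j/\cO\omega_1$ is a free $\cO$-module. If an element of $Q$ has lowest degree $r\geq1$, some $D\in L$ maps it to one of lowest degree $r-1$. So $\fm Q$ contains no nonzero $L$-submodule, and the claim follows.

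Thus we can compute $\cO\omega_1$, and choose its generator $\omega_1$ over $\F$. Since $\cO L=W$, equation \eqref{eq:eta} determines $\eta$. We obtain $e$ from (D3), and then $v\in1+\fm$ from the linear equation $dv=v(\eta-de)$. The form $\exp(e)v\omega_1$ is defined over $\F$ and is annihilated by $L$.

Lowering the degree once more shows that a form annihilated by $L$ is determined by its constant term. This term lies in $\ell$. Hence \emph{$L$ determines $\omega$ up to a scalar}, and we have identified $L$ with a model over $\F$.

\subsection{Types K and M}\label{sec:KM}
We first find a graded isomorphism $\psi$ from $\gr L$ to a model $G$ over $\F$. Since $\gr_{-1}L$ generates the negative part, and elements of nonnegative degree act faithfully on it, $\psi$ is determined by its restriction to $\gr_{-1}L$. So suppose that a linear map on $\gr_{-1}L$, defined over $\F$, extends to a graded isomorphism over $\Fb$. Then the extension is defined over $\F$, and it can be computed degree by degree.

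In type K, the product makes $V=\gr_{-1}L$ a symplectic space, up to a scalar. In a model, an element $v\in V$ has the form $\partial+f\partial_m$, with $\partial$ constant, $f$ linear and $\partial f=\partial_mf=0$. So $v^p=\partial^p$. Consequently $v\mapsto(\ad v)^{p^i}$ is semilinear. Its kernel $V_i$ is spanned by the standard basis vectors of height at most $i$.

Lemma \ref{lem:flag}(i) gives a symplectic basis of $V$ adapted to this flag. It determines the multiset of pairs $\{n_i,n_{i+r}\}$, and $\dim L$ then determines $n_m$. These data are invariants of $L$. Let $G$ be the model with these heights, sorted in a fixed way, and send our basis to the standard basis of $G_{-1}$.

Over $\Fb$, this map differs from the restriction of some graded isomorphism onto a model by a flag-preserving symplectic similitude. Such a similitude is induced by an admissible linear substitution that multiplies $\omega_K$ by a scalar. So our map extends.

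In type M, the kernels of $v\mapsto(\ad v)^{p^i}$ on $\gr_{-3}L$ give the heights $n_1\le n_2$ and a flag. We move the flag to $\gr_{-1}L$ by means of the product with $\gr_{-2}L$, and send an adapted basis to $\widetilde\partial_1,\widetilde\partial_2$. Over $\Fb$, a flag-preserving linear map is a scalar times a flag-preserving map of determinant $1$. Scalars extend by the grading. Maps of determinant $1$ extend as admissible linear substitutions, since these respect $\dv$, $\det$ and $f\mapsto X_f$. So again our map extends.

It remains to lift $\psi$ to an isomorphism $L\to G$. Lifts exist over $\Fb$, because $\Lb$ is isomorphic to its graded algebra. They form a torsor under the group $A$ of automorphisms of $G\otimes\Fb$ that induce the identity on the graded algebra. Conjugation by the one-parameter group of the grading contracts $A$ to the identity. Hence $A$ is connected, and by Lang's theorem there is a lift over $\F$.

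To find it, take any filtered linear map $L\to G$ that induces $\psi$, and use it to transport the product of $L$ to $G$. Then apply Lemma \ref{lem:unip} to the two products, with $\mathcal N$ the algebra of linear maps that raise the filtration.

We have proved the following.

\begin{proposition}\label{prop:model}
Suppose that $\Lb$ is simple and non-classical. Given $L$ and $L_{(0)}$, the procedure {\sc FindModel} computes an isomorphism from $L$ onto a model over $\F$. In types {\rm W}, {\rm K} and {\rm M}, this model depends only on the isomorphism class of $L$.
\end{proposition}

\section{Finding the standard subalgebra}\label{sec:sub}

\subsection{Integrable derivations}
Let $L$ be central simple of dimension $N$, and put $R=\F[t]/(t^{2N})$. Call $\delta\in\End(L)$ \emph{integrable} if some $R$-linear automorphism of $L\otimes R$ is congruent to $1+t\delta$ modulo $t^2$. These maps form a subspace $J$ of $\Der L$.

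The notion goes back to Hasse and Schmidt, and its first obstruction to Gerstenhaber \cite{Ger}. Our use of it was suggested by Viviani's computation \cite{Viv} of that obstruction for restricted Cartan type algebras.

The automorphisms of $L\otimes R$ congruent to $1$ modulo $t$ form the stabilizer of the product in the group $1+t\End(L)\otimes R$. Lemma \ref{lem:unip} gives generators for this stabilizer, and their coefficients of $t$ span $J$. So we can compute $J$.

\begin{lemma}\label{lem:int}
If $\Lb$ is classical, then $\ad L\subseteq J$. Otherwise, every element of $J$ preserves the standard filtration, and so $\ad L\not\subseteq J$.
\end{lemma}

\begin{proof}
In the classical case, a smooth $\F$-group acts on $L$ with Lie algebra containing $\ad L$, namely a form of the adjoint group. By smoothness, its tangent vectors lift to $R$-points.

In the other case we work over $\Fb$. We first note that every automorphism of $G=\gr\Lb$ preserves the subspaces $G_{\ge i}=\bigoplus_{l\ge i}G_l$. Indeed, by (F2) and (F3), it preserves the ideal $G'=G^{(\infty)}$ and the subspaces $G'_{\ge l}$. Since $G$ acts faithfully on $G'$, the space $G_{\ge i}$ consists of the elements that map every $G'_{\ge l}$ into $G'_{\ge l+i}$.

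Choose a basis $v_1,\dots,v_N$ adapted to the filtration, where $v_i$ has degree $w_i\in[-d,h]$. Let $\varphi\equiv1+t\delta$ be an automorphism. Lift its matrix to $\Fb[t]$, writing $\varphi(v_j)=\sum\varphi_{ij}v_i$. Suppose that $\delta$ does not preserve the filtration. Then
\[
\mu=\min\Bigl\{\frac{\operatorname{ord}_t\varphi_{ij}}{w_j-w_i}\Bigm| w_i<w_j\Bigr\}
\]
satisfies $0<\mu\le1$. Adjoin $t^\mu$ and pass to the basis $t^{-\mu w_i}v_i$. This has three effects.

First, the structure constants $c_{ij}^l$ are multiplied by $t^{\mu(w_l-w_i-w_j)}$. They remain integral, and at $t=0$ they become those of $G$.

Second, $\varphi_{ij}$ is multiplied by $t^{\mu(w_i-w_j)}$. By the choice of $\mu$ the matrix remains integral. At $t=0$ it becomes $1+\xi$, where $\xi$ is nonzero and strictly lowers degrees.

Third, the coefficients of the bilinear map $\varphi[x,y]-[\varphi x,\varphi y]$, which were divisible by $t^{2N}$, are multiplied by $t^{\mu(w_l-w_i-w_j)}$. This exponent is at least $-(2h+d)$. As $h+d+1\le N$, these coefficients still vanish at $t=0$.

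Therefore $1+\xi$ is an automorphism of $G$ that does not preserve the subspaces $G_{\geq i}$. This is a contradiction. Finally, $L_{(0)}$ is its own normalizer, so $\ad y\notin J$ for $y\notin L_{(0)}$.
\end{proof}

From now on $\Lb$ is non-classical. In the proofs we identify $L$ with a model over $\F$, as Proposition \ref{prop:model} allows. The algorithm does not use this identification.

We say that $\delta\in\End(L)$ has \emph{positive degree} if $\delta L_{(i)}\subseteq L_{(i+1)}$ for all $i$. Recall that a derivation $\delta$ with $\delta^{(p+1)/2}=0$ is integrable, because $\sum_{i<p/2}t^i\delta^i/i!$ is then an automorphism.

\begin{lemma}\label{lem:escape}
Let $y\in L\setminus L_{(0)}$. There is an element $\delta\in J$ of positive degree such that $[\ad y,[\ad y,[\ad y,\delta]]]$ either does not preserve the filtration or is not nilpotent. In type {\rm M} we may take $\delta\in\ad L_{(1)}$.
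\end{lemma}

\begin{proof}
In each case $\delta$ is induced by an element $x$ that normalizes $L$. The triple commutator is then $\ad z$, where $z=(\ad y)^3x\in L$.

\smallskip\noindent
\emph{Types {\rm W}, {\rm S}, {\rm H}, {\rm K}.} Choose $g\in E$ with $y(g)(0)\ne0$. In type K we also require $g\notin\F x_m$. We take an element $x=g^3x'$, with $x'\in W$ and $x'(0)\ne0$, as follows.
\begin{itemize}
\item In type W, let $x=g^3\partial_1$.
\item In types S and H, choose a constant $(j-2)$-form $\theta$ with $dg\wedge\theta\ne0$, and define $x$ by $i_x\omega=d(\exp(e)g^4\theta)$. Then $x\omega=0$, and we may define $x'$ by $i_{x'}\omega=\exp(e)(4\,dg+g\,de)\wedge\theta$.
\item In type K, let $x=D_{g^4}=g^3(4D_g-3g\partial_m)$.
\end{itemize}
In all cases $x$ normalizes $L$ and acts with positive degree. Since $[x,g^cW]\subseteq g^{c+2}W$ and $g^p=0$, we have $(\ad x)^{(p+1)/2}=0$. So $\delta\in J$. By the Leibniz rule, $z\equiv6\,y(g)^3x'$ modulo $gW$. Hence $z\notin L_{(0)}$.

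\smallskip\noindent
\emph{Type {\rm M}.} Here $L$ is a free $\cO$-module, and its product is a differential expression of total order at most $1$. As above, $(\ad x)^3=0$ for $x\in g^3L$ and $g\in E$. By polarization, $J$ contains $\ad(fD)$ for every cubic form $f$ and every constant vector field $D$. Let $\bar y$ be the leading term of $y$.

If $\bar y=\partial$ has degree $-3$, choose $g\in E$ with $\partial g=1$, and let $x=g^3\partial$. The leading term of $z$ is $6\partial$, so $z\notin L_{(0)}$.

If $\bar y$ has degree $-2$, we may assume $\bar y=1$. Let $x=x_1^{(2)}x_2\partial_1$. Successive products with $1$ give $2x_1x_2$, then $4\widetilde X_{x_1x_2}$, and then $4(x_2\partial_2-x_1\partial_1)$. The last element has degree $0$ and is not $\ad$-nilpotent. So $\ad z$ is not nilpotent.

If $\bar y=\widetilde\partial$ has degree $-1$, choose $g\in E$ and a nonzero constant field $\partial'$ with $\partial g=1$ and $\partial'g=0$. Let $x=g^2\partial'$. On each of the three summands of $L$ we have $\ad x=g^2\partial'+gA$, where $A$ is a constant matrix with $A^2=0$. The operators $g$, $\partial'$ and $A$ commute, and $g^5=0$. So $(\ad x)^3=0$ and $\ad x\in J$. Successive products with $\widetilde\partial$ give $2g\widetilde{\partial'}$, then $2\det(\partial,\partial')g$, and then $-2\det(\partial,\partial')g\partial$. Again $\ad z$ is not nilpotent.
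\end{proof}

\subsection{A large nilpotent subalgebra}
For a Lie subalgebra $Q$ of $\End(L)$, let $\nil(Q)$ be the ideal of elements that act as zero on all $Q$-composition factors of $L$. We can compute it. By Engel's theorem it contains every ideal of $Q$ that consists of nilpotent maps. In particular, if $Q$ preserves the filtration, then $\nil(Q)$ contains all elements of $Q$ of positive degree.

The following iteration is modelled on that of Borel and Tits \cite{BT}. Start with $\fn=\nil(Q_0)$, where $Q_0$ is the Lie algebra generated by $J$. Repeat the step
\[
M=\{y\in L\mid[\fn,\ad y]\subseteq\fn\},\qquad \fn\leftarrow\nil(\fn+\ad M)
\]
until $\fn$ no longer changes. Since $\fn$ is an ideal of $\fn+\ad M$ consisting of nilpotent maps, it can only grow. So there are at most $N^2$ steps. At the end, put $\fa=\{y\in L\mid\ad y\in\fn\}$.

\begin{lemma}\label{lem:tower}
The subalgebra $\fa$ consists of $\ad$-nilpotent elements, and $L_{(1)}\subseteq\fa\subseteq L_{(0)}$.
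\end{lemma}

\begin{proof}
By Lemma \ref{lem:int}, the initial $\fn$ preserves the filtration and contains every element of $J$ of positive degree. As long as $\fn$ has these two properties, Lemma \ref{lem:escape} gives $M\subseteq L_{(0)}$. So both properties persist, and $\fa\subseteq L_{(0)}$.

Suppose that $L_{(1)}\not\subseteq\fa$ at the end. The derivations in $\fn$ act nilpotently on $L_{(1)}/(L_{(1)}\cap\fa)$. By Engel's theorem there is $y\in L_{(1)}\setminus\fa$ with $\fn y\subseteq\fa$. Then $y\in M$, and $\ad y$ has positive degree. So $\ad y\in\nil(\fn+\ad M)=\fn$, a contradiction.
\end{proof}

\subsection{Types W, S, H and K}
Put $\fa_0=\fa$ and $\fa_{i+1}=\{x\in\fa_i\mid[x,L]\subseteq\fa_i\}$.

\begin{lemma}\label{lem:prolong}
In types {\rm W}, {\rm S}, {\rm H} and {\rm K}, the normalizer in $L$ of the last nonzero $\fa_i$ is $L_{(0)}$.
\end{lemma}

\begin{proof}
Let $L^i=L\cap W_{(i)}$. Then $L^0=L_{(0)}$ and $L^1\subseteq L_{(1)}$. Using $L+W_{(0)}=W$ and induction, we obtain $L^{i+1}\subseteq\fa_i\subseteq L^i$. For $x\in\fa_i$, let $\bar x$ be its component of degree $i$ in $W$.

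By Engel's theorem, $\fa$ annihilates a nonzero vector of $L/L_{(0)}=W/W_{(0)}$. Regard this vector as a constant field $v$. We claim that $[v,\bar x]=0$ for all $x\in\fa_i$. For $i=0$ this holds by the choice of $v$. For $i>0$ and any constant field $w$, the element $[w,\bar x]$ is the component of degree $i-1$ of an element of $\fa_{i-1}$. By induction $[w,[v,\bar x]]=[v,[w,\bar x]]=0$. As $[v,\bar x]$ has degree $i-1\ge0$, it is zero.

Thus $v$ annihilates the coefficients of $\bar x$, which are homogeneous of degree $i+1$. Now $\cO$ is a free module of rank one over $\F[\partial_1,\dots,\partial_m]/(\partial_l^{p^{n_l}})$, with generator $x^{(\tau)}$. This ring agrees with the polynomial ring in degrees below $p$. Hence a nonzero homogeneous element of $\cO$ annihilated by $v$ has degree at most $|\tau|-p+1$. Since $p\ge5$, it follows that
\[
\fa_i=L^{i+1}\qquad\text{for all }i\ge|\tau|-4 .
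\]

On the other hand, $L^{|\tau|-3}\ne0$. In type W this is clear. In types S and H it follows from (F3), since $X^{(\infty)}$ has nonzero elements of degree $|\tau|-2$ and $|\tau|-3$, respectively. In type K, take $D_f$ with $f=\partial_1x^{(\tau)}$.

So the last nonzero $\fa_i$ equals $L^{i+1}$, which is an ideal of $L_{(0)}$. Its normalizer is proper because $L$ is simple, and $L_{(0)}$ is maximal.
\end{proof}

\subsection{Type M}
Let $P$ be the normalizer of $\fa$ in $L$. By Lemmas \ref{lem:escape} and \ref{lem:tower}, $L_{(1)}\subseteq P\subseteq L_{(0)}$. The image of $\fa$ in $\gr_0L=\mathfrak{gl}_2$ is zero or a line of nilpotent matrices. In the first case $P=L_{(0)}$.

In the second case $P/L_{(1)}$ is a Borel subalgebra, and $L_{(0)}/P$ is a one-dimensional submodule of the six-dimensional $P$-module $L/P$. For a suitable ordering of coordinates, the weights of $(x_1\partial_1,x_2\partial_2)$ on the composition factors of $L/P$ are
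\[
(-1,0),\ (0,-1),\ (-2,-2),\ (1,2),\ (2,1),\ (1,-1).
\]
These are distinct modulo $5$. So $L/P$ has at most six one-dimensional submodules, and we can list them.

When $p=5$, we run the procedure of Section \ref{sec:KM} for type M on $P$ and on these candidates. We abandon a candidate as soon as a step fails, and we check any isomorphism that is returned. If $L$ has type M, one of the runs succeeds, and the isomorphism gives $L_{(0)}$ by (F2). If none succeeds, Lemma \ref{lem:prolong} applies.

We summarise this section as follows.

\begin{proposition}\label{prop:sub}
Given a central simple $L$, we can decide whether $\Lb$ is classical. If it is not, the procedure {\sc FindSubalgebra} computes $L_{(0)}$.
\end{proposition}

\section{Form identification}\label{sec:ident}
By Proposition \ref{prop:model}, among the non-classical models only those of types S and H remain to be compared. Let $L$ and $L'$ be models over $\F$ of the same one of these types, with nondecreasing heights, defined by $\omega$ and $\omega'$.

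An isomorphism $L\to L'$ respects the standard subalgebras. By Lemma \ref{lem:coind}, it is therefore induced by an isomorphism of the divided power algebras that carries $\cO L$ to $\cO'L'$. By (D1), the heights then agree and this isomorphism is admissible. By Section \ref{sec:form}, it carries $\omega$ to a multiple of $\omega'$. So we may assume that the heights agree. Our task is to solve
\begin{equation}\label{eq:task}
\sigma\omega=c\,\omega',\qquad \sigma\text{ admissible over }\F,\quad c\in\F^\times .
\end{equation}

\subsection{Successive approximation}
The next lemma is an algorithmic version of the modular Darboux theorem; compare \cite{Kac,Sk}.

\begin{lemma}\label{lem:darboux}
Let $u=\exp(e)$, and let $\omega,\omega'\in u\Omega^j$ be closed and nondegenerate, with the same constant term. If $\omega'-\omega\in d(u\Omega^{j-1})$, then we can compute an admissible $\sigma$ over $\F$ with $\sigma\omega=\omega'$.
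\end{lemma}

\begin{proof}
Put $A_r=d(u\fm^r\Omega^{j-1})$, so that $A_r\subseteq u\fm^{r-1}\Omega^j$. We first show that $\omega'-\omega\in A_2$. Write $\omega'-\omega=d(u\theta)$. We may change $u\theta$ by elements of $d(u\Omega^{j-2})$.

Modulo $\fm^2$, the coefficients of $\theta$ are combinations of $1$ and the $x_l^{(p^s)}$. Consider a term $f\,dx_i\wedge\zeta$, where $\zeta$ is constant and $f$ is $1$ or $x_l^{(p^s)}$ with $s\ge1$. Subtracting $d(ux_if\zeta)$ removes it, and introduces only coefficients in $E+\fm^2$. So we may assume $\theta\equiv\theta_1$ modulo $\fm^2\Omega^{j-1}$, where $\theta_1$ has linear coefficients. The constant term of $\omega'-\omega$ is $d\theta_1$, so $d\theta_1=0$. By (D2), $\theta_1=d\theta_2$ for a form $\theta_2$ with quadratic coefficients. Subtracting $d(u\theta_2)$ leaves $\theta\in\fm^2\Omega^{j-1}$.

Now suppose $\omega'-\omega\in A_r$ with $r\ge2$. By linear algebra we find $D=\sum f_i\partial_i$, with $f_i\in\fm^r$, such that $\omega'-\omega=d(i_D\omega)$. Let $\sigma_i$ be the admissible substitution that replaces $x_i$ by $x_i+f_i$ and fixes the other variables. For a closed form $\rho\in u\Omega^j$, Taylor's formula and the identity $d\,i_{\partial_i}\rho=\partial_i\rho$ give
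\[
\sigma_i\rho-\rho=\sum_{a\ge1}d\bigl(f_i^{(a)}\,\partial_i^{a-1}i_{\partial_i}\rho\bigr).
\]
By (D1), this is congruent to $d(f_i\,i_{\partial_i}\rho)$ modulo $A_{2r}$. If $\rho\equiv\omega$ modulo $A_r$, it is congruent to $d(f_i\,i_{\partial_i}\omega)$ modulo $A_{2r-1}\subseteq A_{r+1}$.

Applying $\sigma_1,\dots,\sigma_m$ in turn therefore replaces $\omega$ by a closed nondegenerate form congruent to $\omega'$ modulo $A_{r+1}$. After at most $\dim\cO$ rounds, $\fm^r=0$.
\end{proof}

\subsection{The four cases}
Let $\omega\in\exp(e)\Omega^j$ have constant term $a\in\bigwedge^jE$. If $e=0$, let $b\in\bigwedge^j\cH$ be its cohomology class. Use primes for the corresponding data of $\omega'$. By (D3), equation \eqref{eq:task} has no solution if exactly one of $e$ and $e'$ is zero. Otherwise, by (D2), (D3) and Lemma \ref{lem:darboux}, it is equivalent to one of the following problems.
\begin{itemize}
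\item If $e=e'=0$: find $c$ and a pair $(g,h)$ as in (D2) with $ga=ca'$ and $hb=cb'$.
\item If $e,e'\ne0$: find $c$ and a flag-preserving $g$ with $ga=ca'$ and $g\bar e=\bar e'$.
\end{itemize}
In both cases the passage from a solution to $\sigma$ is constructive.

\smallskip\noindent
\emph{Type {\rm S}, $e\ne0$.} The condition on $a$ merely defines $c$. A suitable $g$ exists precisely when $\bar e$ and $\bar e'$ lie in the same factor of the flag.

\smallskip\noindent
\emph{Type {\rm S}, $e=0$.} Regard $a$ and $b$ as scalars by means of the standard bases. We need $(\det h/\det g)\,b/a=b'/a'$. Let $\delta_i$ be the determinant of $g$ on $E_{i-1}/E_i$. Then $\det h/\det g=\prod\delta_i^{p^i-1}$, where $i$ runs over the distinct heights. The possible values are the $\Delta$-th powers, where $\Delta=\gcd(\tau_1,\dots,\tau_m)\le N$. So the problem is solved by extracting a $\Delta$-th root and using the Euclidean algorithm.

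\smallskip\noindent
\emph{Type {\rm H}, $e\ne0$.} Regard $a$ as a symplectic form on $E^*$. Then $\bar e$ is a linear function on a factor of the dual flag. It must be the same factor as for $\bar e'$. Refine the flag by the kernel of $\bar e$, and do likewise for $\omega'$. A solution exists only if the dimensions of the spaces $U_{ij}$ agree for the two refined flags. If they do, Lemma \ref{lem:flag}(i) gives an isometry that matches the refined flags. Rescaling one hyperbolic pair by $(\lambda,\lambda^{-1})$ makes it match $\bar e$ and $\bar e'$ as well. This solves the problem with $c=1$.

\smallskip\noindent
\emph{Type {\rm H}, $e=0$.} The spaces $E^*$ and $\cH^*$, with the dual flags and the forms $a$ and $b$, are a linked pair of weight $|n|$. The problem is to find a similitude. Since $p^{|n|}\le N+2$, Proposition \ref{prop:linked} solves it in polynomial time.

\begin{proposition}\label{prop:ident}
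Given two models over $\F$ of type {\rm S} or {\rm H}, the procedure {\sc IdentifyModels} computes an isomorphism between them or shows that there is none.
\end{proposition}

\section{Classical Lie algebras}\label{sec:classical}
Suppose that $\Lb$ is classical. Then $\Aut\Lb$ is the semidirect product of the adjoint group and the group of diagram automorphisms, and $\Der\Lb$ is the Lie algebra of the adjoint group \cite{Ste,Blo}. By Lang's theorem, $L$ is isomorphic to exactly one quasi-split form. This form is split, or it has type ${}^2\mathrm A_r$, ${}^2\mathrm D_r$, ${}^3\mathrm D_4$ or ${}^2\mathrm E_6$. We take a fixed copy of each as a model.

The dimension leaves a bounded number of candidates. We run the procedures below for all candidates in parallel and check the output. So we may assume that the type is known.

For a split type, Cohen and Murray \cite{CM} compute a Chevalley basis of the Lie algebra of any split reductive group over $\F$, for $p>3$, in Las Vegas polynomial time. We apply this to $\Der L$ and pass to the derived algebra. For a twisted type, let $\F'$ be the splitting field, of degree $2$ or $3$. Let $F$ be the Frobenius map of $L\otimes\F'$, and let a bar denote the $q$-th power map on matrix entries.

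\smallskip\noindent
\emph{Type ${}^2\mathrm A_r$.} The split algorithm identifies $L\otimes\F'$ with $\mathfrak{sl}_{r+1}(\F')$ modulo its centre. Then $F(X)=-B^{-1}\overline X^{\top}B$ for some invertible matrix $B$. The image under $F$ of an off-diagonal matrix unit has a unique nilpotent lift to $\mathfrak{sl}_{r+1}$. These lifts give linear equations that determine $B$ up to a scalar. Since $F^2=1$, Hilbert's Theorem 90 lets us scale $B$ to be Hermitian. An orthonormal basis for $B$ identifies $L$ with the model.

\smallskip\noindent
\emph{Type ${}^2\mathrm D_r$, $r\ge5$.} Identify $L\otimes\F'$ with the orthogonal Lie algebra of a split quadratic form $Q$. Then $F(X)=B\overline XB^{-1}$ for a similitude $B$, which we find by linear algebra. The matrix $B\overline B$ is a scalar in $\F$. After solving a norm equation we may assume it is $1$. The fixed vectors of $v\mapsto B\bar v$ form an $\F$-space, on which a multiple of $Q$ takes values in $\F$. The algebra $L$ is the orthogonal Lie algebra of this form. A Witt basis identifies it with the model.

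\smallskip\noindent
\emph{Types ${}^2\mathrm D_4$, ${}^3\mathrm D_4$ and ${}^2\mathrm E_6$.} The dimension is bounded, so for bounded $q$ we use exhaustive search. Otherwise, let $G$ be the adjoint group and $\mathcal W$ its Weyl group. Let $T$ be a maximal torus defined over $\F$ in a Borel subgroup defined over $\F$. The Lie algebra of $T$ has $(1-O(1/q))\,q^{\dim T}$ regular elements over $\F$. Their conjugates under $G(\F)$ number at least
\[
(1-O(1/q))\,q^{\dim T}\,\frac{|G(\F)|}{|\mathcal W|\,|T(\F)|}=\bigl(|\mathcal W|^{-1}-O(1/q)\bigr)\,|L| .
\]
So a random $x\in L$ has a constant probability of being regular, with a centralizer that splits over $\F'$ and has a base of roots permuted by $F$. We can test this and find the base.

For the roots $\alpha$ of this base, choose normalized root vectors $e_{\pm\alpha}$ with $F(e_{\pm\alpha})=e_{\pm F\alpha}$. Sending them to the standard generators defines an isomorphism over $\F'$ that commutes with $F$. It therefore restricts to $L$.

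\begin{proposition}\label{prop:classical}
If $\Lb$ is classical, the procedure {\sc ClassicalModel} computes an isomorphism from $L$ onto a model that depends only on the isomorphism class of $L$.
\end{proposition}

\section{Conclusion}\label{sec:concl}
Suppose first that $L$ and $L'$ are central simple, so that they remain simple over $\Fb$. By Theorem \ref{th:class} and Propositions \ref{prop:sub}, \ref{prop:model} and \ref{prop:classical}, we can map each of them onto a model. Models of different types are not isomorphic, by Lemma \ref{lem:int} and (F2). In the classical types and in types W, K and M, the two algebras are isomorphic precisely when we obtain the same model. In types S and H we use Proposition \ref{prop:ident}.

In general, we compute the centroid $C$ of $L$, that is, the centralizer of $\ad L$ in $\End(L)$. It is a field of degree at most $N$ over $\F$, and $L$ is central simple over it. An isomorphism $L\to L'$ is semilinear with respect to an $\F$-isomorphism of the centroids. There are at most $N$ of these, and we find them by factoring a polynomial. For each one we regard $L'$ as a Lie algebra over $C$ and run Algorithm 1. This completes the proof of Theorem \ref{th:main}.

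\medskip
The theorem cannot be extended to semisimple Lie algebras, meaning those without nonzero solvable ideals, unless graph isomorphism has a Las Vegas polynomial-time algorithm. Our reduction passes through linear codes, as do those in \cite{PR,Gro}.

\begin{proposition}
For each fixed prime $p>3$, graph isomorphism reduces in polynomial time to isomorphism of semisimple Lie algebras over $\F_p$.
\end{proposition}

\begin{proof}
Let $S=\mathfrak{psl}_p$. Then $\Der S=\mathfrak{pgl}_p$, and the trace identifies $\Der S/S$ with $\F_p$. The group $\Aut S$ acts on this quotient as $\{\pm1\}$. For a subspace $C\subseteq\F_p^r$, put
\[
L_C=\{(X_1,\dots,X_r)\in\mathfrak{pgl}_p^r\mid(\tr X_1,\dots,\tr X_r)\in C\}.
\]
This algebra is semisimple, and its minimal ideals are the $r$ copies of $S$. An isomorphism $L_C\to L_{C'}$ is determined by its restriction to $S^r$. So one exists precisely when a signed permutation of the coordinates maps $C$ to $C'$.

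Adding three vertices adjacent to all others reduces graph isomorphism to the case of $3$-connected graphs. For such a graph, let $C$ be the row space of the incidence matrix of an orientation. Isomorphic graphs give subspaces related by a signed permutation. Conversely, such a permutation is an isomorphism of the cycle matroids. By Whitney's theorem \cite{Whi}, the graphs are then isomorphic.
\end{proof}

Theorem \ref{th:main} says nothing about characteristics $2$ and $3$, where the simple Lie algebras have not been classified. The space $J$ can still be computed there. Moreover, the rescaling argument of Lemma \ref{lem:int} works in every characteristic. It shows that $J$ preserves any filtration with nonzero factors whose graded algebra admits only filtration-preserving automorphisms. This may help in identifying the new simple algebras found by computer searches such as \cite{Eick}.

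\end{document}
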